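\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{CAT(-1)-Type Contraction in Teichm\"uller Space via Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Frankel proved that the Teichm\"uller flow contracts strongly stable leaves exponentially along any geodesic that is thick for a definite fraction of its length, even if singularities collide. We give a short proof, with an explicit rate, using only elementary flat geometry.
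\end{abstract}

\tableofcontents

\section{Introduction and Statement of Main Result}

\noindent Glue finitely many Euclidean triangles by maps $z\mapsto \pm z+c$ to form a closed, connected, oriented surface of genus $g$. Mark $n$ points, among them all points of cone angle $\pi$. The result is a \emph{half-translation surface}, or equivalently a nonzero quadratic differential with at worst simple poles at the marked points. We assume $3g-3+n>0$. The cone points and marked points are the \emph{singularities}. A \emph{segment} is a straight path that meets no singularity, except perhaps at its ends. If both ends are singular it is a \emph{saddle connection}, and its \emph{period} is $\pm\int dz$.

Let $QD(\mathcal M_{g,n})$ be the moduli space of these surfaces and $QD^1(\mathcal M_{g,n})$ its unit area locus. Periods serve as coordinates, and the Euclidean distances in these coordinates fit together into a path metric $d_E$. The \emph{Teichm\"uller flow} $g_t$ multiplies horizontal lengths by $e^t$ and vertical lengths by $e^{-t}$. A path of unit area surfaces is \emph{stable} if the real parts of the period coordinates are constant along it. Surfaces joined by a stable path lie on the same \emph{strongly stable leaf}, and their distance $d^{ss}$ is the infimum of the $d_E$-lengths of such paths. Section \ref{secsetup} has the details.

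Write $\lambda$ for Lebesgue measure on $\rr$. Our purpose is to give a simple proof of the following.

\begin{theorem}[{Frankel \cite[Theorem 1.1]{F18}}]\label{main}
For each compact $K\subset QD^1(\mathcal M_{g,n})$ there are $C,r_0>0$, and for each $\theta\in(0,1)$ there is $\alpha=\alpha(K,\theta)>0$, with this property. Suppose that $T>0$, that $X$ and $g_TX$ lie in $K$, and that
$$\lambda\{t\in[0,T]: g_tX\in K\}>\theta T.$$
Then any distinct $X_1,X_2$ with $d^{ss}(X_1,X)<r_0$ and $d^{ss}(X_2,X)<r_0$ satisfy
$$d^{ss}(g_TX_1,g_TX_2)<Ce^{-\alpha T}\,d^{ss}(X_1,X_2).$$
\end{theorem}

\noindent We deduce it from a statement about lengths of paths, Theorem \ref{final}. The proof gives
\begin{equation}\label{rate}
\alpha=\frac{\theta}{4B}\,e^{-2B/\theta},\qquad B=3N\log\frac{2N}{\epsilon},\qquad N=16(3g-3+n)+6,
\end{equation}
where $\epsilon$ is the systole bound of Lemma \ref{systole} for a neighborhood of $K$.

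The point of the theorem is that $K$ may meet the multiple zero locus. Hyperbolicity within a stratum goes back to Veech \cite{V86} and Forni \cite{Fo}. The contraction estimates of \cite{ABEM}, \cite{EMR} and, recently, \cite[Section 8]{ER} count only time spent with no short saddle connection. Hamenst\"adt \cite{Ha} has related results for distances defined through the curve complex. Frankel \cite{F20} later found a spectral gap for the Hodge norm that is uniform near the multiple zero locus. The norm itself degenerates there, so this gap does not by itself give Theorem \ref{main}.

The only earlier proof of the full statement that we know is the one in \cite{F18}. It codes the flow by splitting the train tracks dual to $L^\infty$ Delaunay triangulations and finds pseudo-Anosov words in the code. It then resolves collisions of singularities by further splittings, so that these words contract a Hilbert metric, and compares that metric with $d_E$. We need none of these steps, and no Hodge theory. Our estimates involve the number of singularities but never the distances between them, so they are automatically uniform near collisions.

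\subsection{Sketch of Proof}

\noindent A tangent vector to a strongly stable leaf stretches the surface vertically at a rate $b$, which is a function on the surface. The mean of $b$ is zero because area is preserved. The size of the vector at time $T$ is controlled by the averages of $b$ over vertical segments of length about $e^T$, so we must show that these averages are exponentially small.

The first return map to a horizontal segment tiles the surface by boundedly many rectangles. Apart from a bounded amount of time, the flow makes each of them either very low or very narrow. If both kinds are present in an essential way, the interface between them contains a short noncontractible curve. It follows that if the geodesic is thick for long enough between times $t$ and $s$, then all vertical segments of length $e^s$ cross one common rectangle of height $e^t$ (Section \ref{secrect}). They all pick up nearly the same integral of $b$ there, so the range of their averages shrinks by a factor depending only on $s-t$. Iteration gives exponential decay (Section \ref{secavg}), and we integrate along the leaf (Section \ref{seccompare}).

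\subsection{Acknowledgments}

\noindent Several ideas are borrowed. First return rectangles are a basic tool of Masur \cite{Ma} and Veech \cite{V82}. The relation between hyperbolicity of the flow and deviation of ergodic averages comes from Zorich \cite{Zo} and Forni \cite{Fo}. Shrinking the gap between upper and lower averages by means of a common piece is Doeblin's argument for Markov chains. Our version resembles that of Lagarias and Pleasants \cite{LP}, and the quantitative forms of Boshernitzan's criterion in \cite[Section 4]{CC} and \cite[Appendix B]{CR}; the latter two assume that discontinuities are well separated. Lemma \ref{crossing} is our substitute for \cite[Proposition 9.2]{F18}, which also bounds thick time by producing a short curve. The cover that removes poles is a standard device, used in \cite{F18} as well.

\section{Quadratic Differentials and the Euclidean Metric}\label{secsetup}

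\noindent Paths in moduli space lift, with the same length, to the space $QD(\mathcal T_{g,n})$ of marked surfaces, and we work there. Its open dense stratum is the \emph{principal stratum}. Put $d=6g-6+2n$.

\begin{definition}
A \emph{patch} is a compact subset of $QD(\mathcal T_{g,n})$ with a homeomorphism onto a convex body in $\cc^d$ of the following kind: the interior points are surfaces of the principal stratum with a common triangulation by saddle connections, and their coordinates are the periods of $d$ of the edges. A \emph{stable path} is a finite concatenation of paths of unit area surfaces, each lying in a patch and having constant real parts there.
\end{definition}

\noindent Triangles may collapse on the boundary of a patch. Area is a bilinear function of the real and imaginary parts of the coordinates. The map $g_t$ takes patches linearly to patches, so it takes stable paths to stable paths.

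The metric in Theorem \ref{main} is set up in \cite[Sections 1.2 and 3.2, Appendix A]{F17} as follows. One fixes a locally finite cover of $QD(\mathcal T_{g,n})$ by patches, invariant under the mapping class group. We call its members \emph{charts}. Then $d_E$ is an invariant path metric, inducing the usual topology, which on each patch is bi-Lipschitz to the Euclidean distance of the coordinates. We use nothing else about it. We write $\len$ for $d_E$-length.

From now on $U$ is an open, relatively compact subset of $QD(\mathcal M_{g,n})$, which we identify with its preimage in $QD(\mathcal T_{g,n})$. The letter $C$ stands for constants that depend only on $U$. Up to the mapping class group, finitely many charts meet $U$. In these charts, therefore, the bi-Lipschitz constants and edge lengths are bounded, and the edge periods are rational combinations of the coordinates with bounded coefficients.

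\begin{definition}
As in \cite{F18}, a surface is \emph{suited} if it has no horizontal or vertical saddle connection. It is \emph{generic} if it is suited and is not on the boundary of any chart.
\end{definition}

\noindent Almost every surface is generic, for the Lebesgue measure class of period coordinates, and $g_t$ preserves this class.

Every $X$ has a connected cover of degree at most $4$ which has local degree $2$ over the marked points and is unbranched elsewhere. For $n=0$ take $X$ itself, and for even $n>0$ take a double cover. For odd $n$ take a connected double cover branched over $n-1$ of the marked points (if $n=1$ then $g\geq1$), followed by a double cover branched over the two preimages of the last one.

\begin{definition}
Such a cover $Y$, rescaled to unit area, is a \emph{pole-free cover} of $X$. Its singularities are the preimages of those of $X$. It is \emph{$\epsilon$-thick} if every loop shorter than $\epsilon$ is contractible in the closed surface $Y$.
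\end{definition}

\noindent Then $g_tY$ is a pole-free cover of $g_tX$. By Gauss--Bonnet, $X$ has at most $12g-12+4n$ vertical \emph{separatrices} (vertical rays issuing from singularities). So $Y$ has at most $N-6$, with $N$ as in \eqref{rate}.

\begin{lemma}\label{systole}
There is $\epsilon\in(0,1]$ such that all pole-free covers of surfaces in $U$ are $\epsilon$-thick.
\end{lemma}

\noindent Proof: There are finitely many topological types of cover, so these covers form a relatively compact family of nonzero holomorphic quadratic differentials on closed surfaces. If a sequence of such differentials converges, their metrics converge uniformly outside small disjoint disks about the zeros of the limit. A noncontractible loop must travel a definite distance outside those disks. $\Box$

\medskip
\noindent We fix this $\epsilon$ and define $B$ and $\alpha$ by \eqref{rate}. We also allow $\theta=0$, in which case $\alpha=0$. Note that $\alpha\le1$. Two classical facts about a pole-free cover $Y$ will be used.
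\begin{itemize}
\item Its cone angles are at least $2\pi$, so its universal cover is a CAT(0) plane. There, geodesics are length minimizing, are determined by their endpoints, and extend indefinitely \cite[Chapters II.4 and II.5]{BH}. Segments lift to geodesics.
\item If $Y$ is suited, then no horizontal or vertical leaf is closed, and every infinite vertical ray is dense \cite[Sections 9--11]{St}.
\end{itemize}

\section{Segments and Rectangles on Thick Surfaces}\label{secrect}

\noindent In this section and the next, $Y$ is a pole-free cover and $|I|$ is the length of a segment $I$ on $Y$. A \emph{rectangle} has horizontal and vertical sides and no singularity in its interior. It is isometrically immersed, but need not be embedded. It is \emph{regular} if there is no singularity on its boundary either.

Thickness enters the proof only through the following lemma.

\begin{lemma}\label{thick}
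Let $Y$ be $\epsilon$-thick.
\begin{enumerate}
\item[(a)] Two nonparallel segments of length at most $\ell$ meet at most $(1+2\ell/\epsilon)^2$ times.
\item[(b)] Suppose $Y$ is tiled by finitely many black and white rectangles, and the interface between the colors has total length less than $\epsilon$. Then for one of the colors, all the tiles have both width and height less than $\epsilon$.
\end{enumerate}
\end{lemma}

\noindent Proof: (a) Cut each segment into at most $1+2\ell/\epsilon$ pieces shorter than $\epsilon/2$. If a piece of one met a piece of the other twice, they would form a contractible loop. This would lift to two different geodesics with the same endpoints.

(b) The interface is the mod $2$ boundary of the black region, so it is a union of edge-disjoint simple closed curves. Each is shorter than $\epsilon$, and hence bounds a disk $D_i$ made of tiles. As a mod $2$ chain, the black region differs from $\sum D_i$ by a $2$-cycle, that is, by $0$ or by $Y$. So for one of the colors, every tile lies in some $D_i$. Given a segment in $D_i$, lift $D_i$ to the universal cover and extend the segment to a geodesic with both ends on the boundary of the lift. This geodesic is minimizing, so it is no longer than $\partial D_i$, which is shorter than $\epsilon$. $\Box$

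\begin{lemma}\label{crossing}
Let $Y$ be suited, let $J$ be a horizontal segment containing no singularity, and let $I$ be a vertical segment disjoint from $J$. The set of times $u$ such that
$$e^u|J|\geq N,\qquad e^{-u}|I|\geq1,\qquad\text{and}\qquad g_uY\text{ is $\epsilon$-thick}$$
has measure at most $2N\log(2N/\epsilon)$.
\end{lemma}

\noindent Proof: Follow the vertical separatrices, and the four vertical rays from the ends of $J$, until they first hit $J$ or a singularity. The points of arrival cut the two sides of $J$ into at most $N$ intervals. The leaves starting from one interval travel together until they return to $J$. Since vertical rays are dense, this tiles $Y$ by at most $N$ rectangles. Their widths add up to $|J|$, so one has width at least $|J|/N$. Since $I$ misses $J$, one has height at least $|I|$.

Put $\kappa=\epsilon/(2N)$. A tile of width $w$ and height $h$ has both dimensions at least $\kappa$ on $g_uY$ only when
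$$\log(\kappa/w)\leq u\leq\log(h/\kappa).$$
As $wh\leq1$, this interval has length at most $2\log(1/\kappa)$. It suffices to show that every $u$ in the statement lies in one of these intervals.

Suppose that $u$ does not, and measure lengths on $g_uY$. Color a tile black if its height is less than $\kappa$, and white otherwise. White tiles then have width less than $\kappa$. The vertical part of the interface lies on vertical sides of black tiles, and its horizontal part lies on horizontal sides of white tiles. So its length is less than $2N\kappa=\epsilon$. But some tile has width at least $1$, and must be black, while some tile has height at least $1$, and must be white. This contradicts Lemma \ref{thick}(b). $\Box$

\medskip
\noindent The \emph{thick time} in an interval is the measure of the set of $u$ in it for which $g_uY$ is $\epsilon$-thick.

\begin{corollary}\label{common}
Let $Y$ be suited, let $0\leq t<s$, and suppose that the thick time in $[t,s]$ is at least $B$. Then $Y$ has a regular rectangle $R$, of height $e^t$ and width at most $1$, with the following property. Every vertical segment of length at least $e^s$ can be cut into three pieces of length at least $e^t$, the middle one running from one horizontal side of $R$ to the other.
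\end{corollary}

\noindent Proof: Let $Z$ be the union of the initial segments of length $e^t$ of the vertical separatrices. The points within horizontal distance $e^{-t}/(2N)$ of $Z$ fill an area of at most $(N-6)/N<1$. So some horizontal segment $J$ of length $e^{-t}/N$ misses $Z$. The vertical segments of length $e^t$ centered on $J$ sweep out a regular rectangle $R$.

Given a vertical segment of length at least $e^s$, remove a piece of length $2e^t$ from each end and call the rest $I$. It is enough to show that $I$ meets $J$. Since $e^{s-t}\geq e^B\geq8$, we have $|I|\geq e^s/2$. The two inequalities in Lemma \ref{crossing} therefore hold for $t+2\log N\leq u\leq s-\log2$. If $I$ missed $J$, the thick time in $[t,s]$ would be at most
$$2N\log(2N/\epsilon)+\log(2N^2)<B.\quad\Box$$

\section{Exponential Contraction of Vertical Averages}\label{secavg}

\noindent For a function $b$ on $Y$, let $\int_Ib$ be its integral with respect to arc length on a vertical segment $I$, and let $\bar b$ be its mean over $Y$. The next estimate does not involve the supremum of $|b|$, which in our application may be large when singularities are close together.

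\begin{proposition}\label{averages}
Let $Y$ be suited, and let $b:Y\to\rr$ be a bounded Borel function such that
\begin{enumerate}
\item[(i)] $\left|\int_Ib\right|\leq1$ for vertical segments $I$ of length at most $1$;
\item[(ii)] $\left|\int_Ib-\int_{I'}b\right|\leq2$ when $I,I'$ are the vertical sides of a regular rectangle of width at most $1$.
\end{enumerate}
Suppose that the thick time in $[0,T]$ is at least $\theta T$, where $T\geq0$ and $0\leq\theta\leq1$. Then every vertical segment $I$ satisfies
$$\left|\int_I(b-\bar b)\right|\leq 11\,e^{-\alpha T}\,\bigl(|I|+2e^T\bigr).$$
\end{proposition}

\noindent Proof: Let $[m_t,M_t]$ be the smallest closed interval containing the averages of $b$ over all vertical segments of length at least $e^t$. These intervals shrink as $t$ grows, and $[m_0,M_0]\subset[-2,2]$ by (i). They contain $\bar b$: since vertical translation preserves area, $\bar b$ is the mean over $p\in Y$ of the average on the segment of length $e^t$ centered at $p$. Put
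$$\Omega(t)=M_t-m_t+4e^{-t}.$$
This function is decreasing, and $\Omega(0)\leq8$. We claim that if $t\ge0$ and the thick time in $[t,s]$ is at least $B$, then
\begin{equation}\label{step}
\Omega(s)\leq(1-\delta)\,\Omega(t),\qquad\text{where }\delta=\tfrac12e^{t-s}.
\end{equation}

Take $R$ from Corollary \ref{common}, and let $\mu\in[m_t,M_t]$ be the average of $b$ on one of its vertical sides. Let $I$ be vertical with $e^s\leq|I|\leq2e^s$, and cut it into three pieces as in the corollary. The outer pieces have averages in $[m_t,M_t]$. By (ii), the integral over the middle piece is within $2$ of $\mu e^t$. The middle piece makes up a fraction at least $\delta$ of $I$, so
$$m_t+\delta(\mu-m_t)-2e^{-s}\ \leq\ \frac1{|I|}\int_Ib\ \leq\ M_t-\delta(M_t-\mu)+2e^{-s}.$$
Longer segments can be cut into segments like $I$, so they obey the same bounds. When we subtract the bounds, $\mu$ cancels, and we get
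$$\Omega(s)\leq(1-\delta)(M_t-m_t)+8e^{-s}.$$
Since $\delta\leq1/16$, we have $8e^{-s}=16\delta e^{-t}\leq4(1-\delta)e^{-t}$. This proves \eqref{step}.

Now let $k=\lfloor\theta T/B\rfloor$. If $k\geq1$, choose $0=t_0<\dots<t_k\leq T$ with thick time $B$ in each $[t_{j-1},t_j]$. By \eqref{step}, convexity of the exponential, and $k\geq\theta T/(2B)$,
$$\Omega(T)\leq8\exp\Bigl(-\frac12\sum_{j=1}^ke^{-(t_j-t_{j-1})}\Bigr)\leq8\exp\Bigl(-\frac k2e^{-T/k}\Bigr)\leq8e^{-\alpha T}.$$
If $k=0$, then $\alpha T\leq1/4$. In both cases $\Omega(T)\leq11e^{-\alpha T}$.

Finally, any vertical segment $I$ can be prolonged at one of its ends by a segment $I'$ of length $e^T$, because $Y$ is suited. The averages of $b$ on $I'$ and on $I\cup I'$ are within $\Omega(T)$ of $\bar b$. Subtracting the two integrals gives the result. $\Box$

\section{Comparing Vertical Averages and the Euclidean Metric}\label{seccompare}

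\noindent We first bound the derivative of $g_T$ at generic points.

\begin{proposition}\label{derivative}
Let $T\geq0$ and $0\le\theta\le1$. Suppose that $X$ and $g_TX$ are generic and lie in $U$, and that $\lambda\{t\in[0,T]:g_tX\in U\}\geq\theta T$. In a chart containing $X$, let $X(s)=X+isv$ with $v\in\rr^d$. Then the $d_E$-speed of $g_TX(s)$ at $s=0$ is at most
$$C\left(e^{-\alpha T}|v|+\Bigl|\frac{d}{ds}\Big|_{s=0}\log\area X(s)\Bigr|\right).$$
\end{proposition}

\noindent Proof: Lift the triangulation and the deformation to a pole-free cover $Y$ of $X$. The scaling factor is bounded above and below, and we absorb it into $C$. The deformation acts on each triangle by a linear map
$$(x,y)\mapsto\bigl(x,\ y+s(ax+by)\bigr).$$
The numbers $a,b$ do not depend on the sign of the flat coordinate $z=x+iy$, so they are piecewise constant functions on $Y$. The area of each triangle is multiplied by $1+sb$, so the logarithmic derivative of the total area is $\bar b$.

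The deformation replaces $dz$ by $dz+is\eta$, where $\eta=a\,dx+b\,dy$ is defined up to the same sign as $dz$. So the period of any saddle connection $\gamma$ has derivative $i\int_\gamma\eta$ on $Y$, and derivative $ie^{-T}\int_\gamma\eta$ on $g_TY$. The coordinates near $g_TX$ come from saddle connections whose lengths on $g_TY$ are at most some $D=D(U)$. It therefore suffices to prove, for such $\gamma$, that
\begin{equation}\label{goal}
\Bigl|\int_\gamma\eta\Bigr|\leq Ce^T\bigl(e^{-\alpha T}|v|+|\bar b|\bigr).
\end{equation}

The restrictions of $\eta$ to an edge from its two sides agree, so $\eta$ is closed. In particular, it is exact on any rectangle. On a triangle it is the differential of an affine function, whose extreme values occur at vertices. Its integral along a segment inside a triangle is thus bounded by its integral along some edge, and hence by $C|v|$, whatever the shape of the triangle. By Lemma \ref{thick}(a), a horizontal or vertical segment $\sigma$ of length at most $1$ on $Y$ crosses boundedly many edges. Hence
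\begin{equation}\label{unit}
\Bigl|\int_\sigma\eta\Bigr|\leq C|v|.
\end{equation}
On vertical segments $\int\eta=\pm\int b$. So $b/(C|v|)$ satisfies (i) of Proposition \ref{averages}, and it satisfies (ii) because $\eta$ integrates to zero around a rectangle. We conclude that \eqref{goal} holds with $\gamma$ replaced by any vertical segment of length at most $D$ on $g_TY$. By \eqref{unit}, it also holds for horizontal segments of length at most $D$ on $g_TY$, since these are no longer on $Y$.

Now work on $g_TY$, and cut $\gamma$ where it meets the initial segments of length $D$ of the vertical separatrices. By Lemma \ref{thick}(a) there are boundedly many pieces. The interior of a piece can slide up or down by $D$ without meeting a singularity, so each piece is the diagonal of a rectangle. Within that rectangle, replace it by a vertical segment and two horizontal ones. This does not change the integral of $\eta$, and \eqref{goal} follows. $\Box$

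\medskip
\noindent A stable path need not contain any generic point, and the patches in its definition need not be charts. We deal with the first issue by approximation, and with the second by the following observation.

\begin{lemma}\label{span}
At every point $X$ of a patch, the coordinates span the same $\qq$-subspace of $\cc$ as the periods of all saddle connections of $X$.
\end{lemma}

\noindent Proof: Let interior points $X_k$ tend to $X$. Along a subsequence, each edge converges to a point or a chain of saddle connections of $X$, so each coordinate is a signed sum of periods. Conversely, a saddle connection of $X$ is a limit of paths on $X_k$ that join singularities and consist of at most three segments of bounded length. By Lemma \ref{thick}(a), applied in the covers, these paths cross boundedly many edges. Their periods are therefore integer combinations of edge periods with bounded coefficients. Pass to a subsequence on which the coefficients are constant. $\Box$

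\begin{proposition}\label{paths}
There is $C_1=C_1(U)\geq1$ with the following property. Let $E\subset[0,T]$ be a compact set containing $0$ and $T$, with $\lambda(E)\geq\theta T$, where $0\le\theta\le1$. If $c$ is a rectifiable stable path and $g_tc\subset U$ for all $t\in E$, then
$$\len(g_Tc)\leq C_1e^{-\alpha T}\len(c).$$
\end{proposition}

\noindent Proof: We use two facts valid in any metric space: length is lower semicontinuous, and a Lipschitz path has a speed almost everywhere, whose integral is its length \cite[Sections 2.3 and 2.7]{BBI}.

Suppose first that $c(s)=c(0)+isv$, $0\leq s\leq1$, is a straight path in a chart. For an interior point $p$ of the chart, put
$$c_k(s)=\bigl(1-\tfrac1k\bigr)c(s)+\tfrac1k\,p.$$
These paths lie in the interior and have constant real parts. By Fubini's theorem we can choose $p$ so that $c_k(s)$ and $g_Tc_k(s)$ are generic for all $k$ and almost all $s$. Since $U$ is open and $E$ is compact, $g_tc_k\subset U$ for all $t\in E$ once $k$ is large. Area is a polynomial on the chart and is constant along $c$, so its logarithmic derivative along $c_k$ tends uniformly to $0$. Integrating Proposition \ref{derivative}, we obtain
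\begin{equation}\label{straight}
\len(g_Tc)\leq\liminf_{k\to\infty}\len(g_Tc_k)\leq Ce^{-\alpha T}|v|.
\end{equation}

In general, parametrize $c$ by arc length. The path $g_Tc$ is Lipschitz, because $g_T$ is linear on patches. By Lemma \ref{span}, the $\qq$-span of the real parts of the periods is constant along $c$. This span is countable, so the parameter interval is a countable union of sets $S$, on each of which $c$ stays in one chart with constant real parts.

Fix $s\in S$, and let $s'\in S$ be close to $s$. The straight path from $c(s)$ to $c(s')$ has unit area, since area is linear in the imaginary parts. Its images under $g_t$, for $t\in E$, lie in $U$. So \eqref{straight} and the bi-Lipschitz bound for charts give
$$d_E\bigl(g_Tc(s),g_Tc(s')\bigr)\leq C_1e^{-\alpha T}|s-s'|.$$
Each $S$ has only countably many isolated points. Hence the speed of $g_Tc$ is at most $C_1e^{-\alpha T}$ almost everywhere. $\Box$

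\medskip
\noindent Given a compact set $K\subset QD^1(\mathcal M_{g,n})$, we now take $U$ to be a neighborhood of $K$. Choose $\rho>0$ so that $U$ contains all points within $d_E$-distance $\rho$ of $K$, and put $r_0=\rho/(3C_1)$. The constants $C_1$ and $r_0$ depend only on $K$.

\begin{theorem}\label{final}
Let $X$, $T$ and $\theta$ be as in Theorem \ref{main}, and let $c$ be a stable path starting at $X$ with $\len(c)<3r_0$. Then every subpath $c'$ of $c$ satisfies
$$\len(g_Tc')\leq C_1e^{-\alpha T}\len(c').$$
\end{theorem}

\noindent Proof: Let $E=\{t\in[0,T]:g_tX\in K\}$. By Proposition \ref{paths}, we need only show that $g_tc\subset U$ for each $t\in E$. This holds for $t=0$, since $\len(c)<\rho$. Suppose that $g_tc$ leaves $U$ for some $t\in E$, and consider the initial subpaths of $c$ that stop before the first exit. Apply Proposition \ref{paths} to them, with final time $t$, the set $\{0,t\}$, and $\theta=0$. Their images under $g_t$ have length at most $C_1\len(c)<\rho$. So the exit point is within $\rho$ of $g_tX\in K$. It therefore lies in the open set $U$, a contradiction. $\Box$

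\medskip
\noindent Proof of Theorem \ref{main}: Join $X$ to $X_1$ by a stable path shorter than $r_0$, and continue along any stable path $c'$ from $X_1$ to $X_2$ shorter than $2r_0$. Since $g_Tc'$ is stable, Theorem \ref{final} gives
$$d^{ss}(g_TX_1,g_TX_2)\leq C_1e^{-\alpha T}\len(c').$$
As $d^{ss}(X_1,X_2)<2r_0$, the infimum of $\len(c')$ over these paths is $d^{ss}(X_1,X_2)$. The theorem follows with $C=2C_1$. $\Box$

\end{document}
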